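\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bu}{{\bf u}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Decomposition on H\"older domains without trees]{Weighted decomposition of functions on H\"older domains without trees, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez-Garc\'ia and Ojea showed that a function with zero mean on a H\"older-$\alpha$ domain splits into local pieces with zero mean, with an estimate in norms weighted by powers of the distance to the boundary, whenever the exponent satisfies $\beta p>-\alpha$. We give a short proof of this theorem in the whole range. The pieces are given by a formula involving a partition of unity and a primitive of the function along vertical segments. The estimate is Hardy's inequality in one variable. We then recover their results on the divergence equation and on the improved Poincar\'e, fractional Poincar\'e and Korn inequalities.
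\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain, $n\ge2$, and let $d$ be the distance to $\partial\Omega$. Many inequalities can be carried from cubes to $\Omega$ once we know how to write a function $g$ with zero mean as a sum of functions $g_t$ with zero mean, each supported in a simple set $U_t$, with control of their norms. Finite decompositions of this kind go back to Bogovskii \cite{Bog}. Countable ones were built in \cite{DRS} for John domains and in \cite{DMRT,L} for more general domains. On a H\"older-$\alpha$ domain, L\'opez-Garc\'ia and Ojea \cite[Theorem 4.3]{LO} obtained a decomposition with
\begin{equation}\label{main}
\sum_{t}\int_{U_t}|g_t|^q\,d^{(1-\alpha-\beta)q}\le C\int_\Omega|g|^q\,d^{-\beta q}
\end{equation}
for every $\beta$ such that $\beta p>-\alpha$, where $p$ and $q$ are conjugate exponents. This is the main result of \cite{LO}, and the four applications in that paper are deduced from it.

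The proof in \cite{LO} constructs special cubes under each boundary graph, orders them as a tree, and moves mass along the tree. The estimate requires a discrete Hardy inequality on trees, whose hypothesis is checked by counting the cubes of each size in every path and every shadow. The charts are then glued by induction. Later work on John domains \cite{LO2,ADDLO} also relies on this inequality on trees, and we know of no other proof of \eqref{main} in the whole range.

In this note we move the mass along straight segments instead. In each chart we integrate $g$ in the vertical direction, starting at the boundary. The sum of these primitives is a vector field $V$, and for a Whitney partition of unity $\{\phi_t\}$ we set
\[
g_t=\phi_t\,g+V\cdot\nabla\phi_t .
\]
The mean of $g_t$ vanishes by Fubini's theorem. Since $d$ is monotone along each segment, \eqref{main} reduces to the classical Hardy inequality. No tree and no counting of cubes is needed, and the applications no longer require a density lemma. The inequality on trees \cite[Theorem 2.3]{LO}, which has its own interest, is neither used nor reproved here.

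Both ingredients have a history. Obtaining the pieces by localizing a solution of $\dv V=g$ is an idea of Dur\'an, Muschietti, Russ and Tchamitchian \cite[Proposition 4.2]{DMRT}, whose argument is the closest to ours. They treat unweighted data, and reach $V$ through an integral kernel along curves, Poincar\'e inequalities and the Hahn--Banach theorem. Hardy's inequality on vertical segments is the traditional route to weighted embeddings on H\"older domains, due to Ne\v cas and Kufner; see \cite{K,EKR}, \cite{W} for monotone weights, \cite{BS} for the improved Poincar\'e inequality, and \cite{HR} for a recent use on Lipschitz domains. Our contribution is the observation that the vertical primitive can itself serve as $V$. It solves the equation only near the boundary, but the error is absorbed by the single interior piece.

Section \ref{sHardy} contains the one-dimensional inequality. In Section \ref{sDec} we obtain a decomposition from a vector field on an arbitrary bounded domain. In Section \ref{sHolder} we write down the field on a H\"older domain and prove \eqref{main}. Section \ref{sApp} gives the applications. Results of \cite{LO} are numbered as in the arXiv version.

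\section{A weighted Hardy inequality on segments}\label{sHardy}

We fix once and for all $1<p,q<\infty$ with $\frac1p+\frac1q=1$, an exponent $0<\alpha\le1$, and $\beta\in\R$ with $\beta p>-\alpha$. The number $\gamma=\max\{0,-\beta/\alpha\}$ then satisfies
\begin{equation}\label{gamma}
0\le\gamma<1/p,\qquad \beta+\alpha\gamma\ge0 .
\end{equation}
The next lemma is Hardy's inequality with a power weight, after a pointwise comparison of kernels.

\begin{lemma}\label{Hardy}
Let $\rho:(0,r)\to(0,\infty)$ be nondecreasing, with $h\le A\rho(h)^\alpha$ for all $h\in(0,r)$. Then, for every measurable $f\ge0$,
\[
\Big\|\rho(h)^{-\beta-\alpha}\int_0^hf(t)\dd t\Big\|_{L^q(0,r)}\le\frac{A}{1/p-\gamma}\,\|\rho^{-\beta}f\|_{L^q(0,r)} .
\]
\end{lemma}

\begin{proof}
For $0<t<h<r$, \eqref{gamma} gives
\[
\frac{\rho(t)^\beta}{\rho(h)^{\beta+\alpha}}
=\Big(\frac{\rho(t)}{\rho(h)}\Big)^{\beta+\alpha\gamma}\rho(t)^{-\alpha\gamma}\rho(h)^{-\alpha(1-\gamma)}
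\le A\,t^{-\gamma}h^{\gamma-1}.
\]
Hence, with $F=\rho^{-\beta}f$ and $t=\sigma h$,
\[
\rho(h)^{-\beta-\alpha}\int_0^hf(t)\dd t\le A\int_0^1\sigma^{-\gamma}F(\sigma h)\dd\sigma .
\]
By Minkowski's inequality, the $L^q(0,r)$ norm of the last integral is at most $\|F\|_{L^q(0,r)}\int_0^1\sigma^{-\gamma-1/q}\dd\sigma=\|F\|_{L^q(0,r)}/(1/p-\gamma)$.
\end{proof}

\section{A decomposition of functions}\label{sDec}

Here $\Omega$ is any bounded domain. We write $\|f\|_{L^p(\Omega,w)}^p=\int_\Omega|f|^pw$. From now on $C$ denotes a constant that depends only on $\Omega,p,\alpha,\beta$ and on the fixed covering of $\Omega$.

We use the Whitney partition of unity \cite[Chapter VI, \S1]{St}. There are open cubes $Q_j$, $j\ge1$, with edges of length $\ell_j$, and functions $0\le\psi_j\in C_c^\infty(Q_j)$ such that:
\begin{enumerate}
\item[(W1)] $\overline{Q_j}\subset\Omega$, and $C^{-1}\ell_j\le d\le C\ell_j$ on $Q_j$;
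\item[(W2)] $\sum_j\chi_{Q_j}\le C$, and each compact subset of $\Omega$ meets only finitely many $Q_j$;
\item[(W3)] $\sum_j\psi_j=1$ on $\Omega$, and $|\nabla\psi_j|\le C/\ell_j$.
\end{enumerate}

Given a nonempty compact set $K\subset\Omega$, we merge the finitely many cubes that meet it. Let $J=\{j:Q_j\cap K\ne\emptyset\}$, and choose a smooth domain $U_0$ with $\bigcup_{j\in J}\overline{Q_j}\subset U_0$ and $\overline{U_0}\subset\Omega$. Put
\[
\phi_0=\sum_{j\in J}\psi_j,\qquad\text{and}\qquad U_t=Q_t,\quad\phi_t=\psi_t\quad\text{for }t\ge1,\ t\notin J.
\]
Let $\Gamma$ consist of $0$ and these indices $t$. We call $\{U_t\}_{t\in\Gamma}$ the \emph{covering associated with $K$}. It has bounded overlap, and each $U_t$ meets only finitely many of the others. The $\phi_t\in C_c^\infty(U_t)$ form a partition of unity with $|\nabla\phi_t|\le C/d$. On $K$ we have $\phi_0=1$ and $\phi_t=0$ for $t\neq0$.

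\begin{definition}
A field $V\in L^1(\Omega)^n$ \emph{carries} $g\in L^1(\Omega)$ \emph{to} $K$ if
\begin{equation}\label{carry}
\int_\Omega(\psi g+V\cdot\nabla\psi)=\lambda\int_\Omega g
\end{equation}
for every $\psi\in C_c^\infty(\Omega)$ that takes a constant value $\lambda$ on $K$.
\end{definition}

This condition is linear in $(g,V)$ and remains true when $K$ is enlarged. It holds with $V=0$ if $g$ vanishes outside $K$.

\begin{lemma}\label{pieces}
If $V$ carries $g$ to $K$, then the functions $g_t=\phi_tg+V\cdot\nabla\phi_t$ satisfy
\begin{equation}\label{props}
g=\sum_{t\in\Gamma}g_t,\quad\ \supp g_t\subset U_t,\quad\ \int g_0=\int g,\quad\ \int g_t=0\ \ (t\ne0),
\end{equation}
and $|g_t|\le C\,(|g|+|V|/d)\,\chi_{U_t}$.
\end{lemma}

\begin{proof}
The sum is locally finite, and it equals $g$ because $\sum\phi_t=1$ and $\sum\nabla\phi_t=0$. The integrals are given by \eqref{carry} with $\psi=\phi_t$. The remaining claims follow from $\phi_t\in C_c^\infty(U_t)$, $0\le\phi_t\le1$ and $|\nabla\phi_t|\le C/d$.
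\end{proof}

\section{Decomposition on H\"older domains}\label{sHolder}

In the rest of the paper $\Omega$ is a bounded H\"older-$\alpha$ domain. This means that for each $z\in\partial\Omega$ there are $R>0$, orthonormal coordinates $x=(x',x_n)$, and $\varphi:\R^{n-1}\to\R$ with $|\varphi(x')-\varphi(y')|\le L|x'-y'|^\alpha$, such that
\[
\Omega\cap B(z,2R)=\{x\in B(z,2R):x_n>\varphi(x')\}.
\]
Taking $\varphi$ defined on all of $\R^{n-1}$ is no restriction, since H\"older functions can be extended.

Write $[x',h]=(x',\varphi(x')+h)$. The map $(x',h)\mapsto[x',h]$ is a homeomorphism that preserves Lebesgue measure. Choose $r>0$ so small that $[x',h]\in B(z,R)$ whenever $|x'-z'|\le r$ and $|h|\le r$, and define
\begin{gather*}
N=\{[x',h]:|x'-z'|<r,\ |h|<r\},\qquad D=N\cap\Omega,\\
T=\{[x',r]:|x'-z'|\le r\}.
\end{gather*}
Thus $N$ is an open neighbourhood of $z$, $D$ is the part of $N$ where $h>0$, and $T$ is a compact subset of $\Omega$.

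\begin{lemma}\label{chart}
The weight $d^{\beta p}$ is integrable on $D$. If $g\in L^q(\Omega,d^{-\beta q})$ vanishes outside $D$, then the field
\[
V[x',h]=e_n\int_0^hg[x',t]\dd t\quad\text{on }D,\qquad V=0\quad\text{outside }D,
\]
carries $g$ to $T$ and satisfies
\begin{equation}\label{Vest}
\|V\|_{L^q(\Omega,d^{-(\beta+\alpha)q})}\le C\|g\|_{L^q(\Omega,d^{-\beta q})}.
\end{equation}
If $g$ has compact support in $\Omega$, so does $V$.
\end{lemma}

\begin{proof}
Let $G=\{y:y_n\le\varphi(y')\}$ and $x=[x',h]\in D$. The sets $G$ and $\R^n\setminus\Omega$ agree in $B(x,R)$, and both contain the point $z$ of this ball. Therefore $d(x)=\dist(x,G)$. Since $G-te_n\subset G$ for $t\ge0$, the function $h\mapsto d[x',h]$ is nondecreasing on $(0,r)$. Moreover, if $y\in G$ is a point nearest to $x$, then
\[
h\le(x_n-y_n)+\varphi(y')-\varphi(x')\le d(x)+L\,d(x)^\alpha\le A\,d(x)^\alpha,
\]
where $A=R^{1-\alpha}+L$.

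By this and \eqref{gamma}, $d^\beta\le Cd^{-\alpha\gamma}\le Ch^{-\gamma}$ on $D$, with $\gamma p<1$. So $d^{\beta p}\in L^1(D)$. H\"older's inequality shows that $g$ is integrable, and hence so is $V$.

To get \eqref{Vest}, apply Lemma \ref{Hardy} with $\rho(h)=d[x',h]$ and $f(t)=|g[x',t]|$, take $q$-th powers, and integrate in $x'$. Next, for $\psi\in C_c^\infty(\Omega)$, Fubini's theorem gives
\[
\int_0^r(V\cdot\nabla\psi)[x',h]\dd h=\int_0^rg[x',t]\,\big(\psi[x',r]-\psi[x',t]\big)\dd t .
\]
If $\psi=\lambda$ on $T$, integration in $x'$ yields \eqref{carry}. Finally, by the monotonicity of $d$, if $g$ vanishes on $\{d<\epsilon\}$ then so does $V$.
\end{proof}

We can now prove the main theorem. For $g$ with zero mean it is \cite[Theorem 4.3]{LO}. As in \cite{L}, we allow any mean and leave it in the central piece.

\begin{theorem}\label{thm}
Let $\Omega$ be a bounded H\"older-$\alpha$ domain, $0<\alpha\le1$, and let $\beta p>-\alpha$. Then $d^{\beta p}\in L^1(\Omega)$, and there is a covering $\{U_t\}_{t\in\Gamma}$ of $\Omega$, made of one smooth domain $U_0$ at positive distance from $\partial\Omega$ and countably many Whitney cubes, with the following property. Every $g\in L^q(\Omega,d^{-\beta q})$ has a decomposition $\{g_t\}_{t\in\Gamma}$ that satisfies \eqref{props} and \eqref{main}.

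In particular, if $\int_\Omega g=0$, all the $g_t$ have zero mean. If $g$ has compact support in $\Omega$, only finitely many $g_t$ are nonzero.
\end{theorem}

\begin{proof}
Cover $\partial\Omega$ by finitely many neighbourhoods $N_1,\dots,N_m$ as above, with corresponding sets $D_i$ and $T_i$. The sets
\[
E_0=\overline\Omega\setminus(N_1\cup\dots\cup N_m),\qquad E_i=D_i\setminus(D_1\cup\dots\cup D_{i-1})
\]
form a partition of $\Omega$, and $E_0$ is compact. So $d^{\beta p}\in L^1(\Omega)$ by Lemma \ref{chart}, and $g$ is integrable. Take the covering associated with $K=E_0\cup T_1\cup\dots\cup T_m$.

For $1\le i\le m$, let $V_i$ be the field that Lemma \ref{chart} assigns to $g\chi_{E_i}$ in the $i$-th chart. Since $g\chi_{E_0}$ vanishes outside $K$, the field $V=V_1+\dots+V_m$ carries $g$ to $K$, and it satisfies \eqref{Vest}. Lemma \ref{pieces} gives \eqref{props} and, by bounded overlap,
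\[
\sum_{t\in\Gamma}\int_{U_t}|g_t|^qd^{(1-\alpha-\beta)q}\le C\int_\Omega|g|^qd^{(1-\alpha)q}d^{-\beta q}+C\int_\Omega|V|^qd^{-(\beta+\alpha)q}.
\]
Now \eqref{main} follows from the boundedness of $d^{1-\alpha}$ and from \eqref{Vest}. If $g$ has compact support, then so does $V$, and the last claim follows from (W2).
\end{proof}

\section{Applications to inequalities on H\"older domains}\label{sApp}

We now deduce Theorems 5.2--5.5 of \cite{LO}, following the usual local-to-global scheme. The hypotheses on $\Omega$ and $\beta$ are those of Theorem \ref{thm}, and $u_Q$ is the average of $u$ over $Q$. The three inequalities come from the following dual form of that theorem.

\begin{lemma}\label{dual}
Let $u\in L^p_{\rm loc}(\Omega)$, put $c_j=u_{Q_j}$, and define $S\ge0$ by
\[
S^p=\sum_{j\ge1}\ell_j^{(\beta+\alpha-1)p}\|u-c_j\|_{L^p(Q_j)}^p .
\]
Then $\|u-c_0\|_{L^p(\Omega,d^{\beta p})}\le CS$ for some $c_0\in\R$. If $u\in L^p(\Omega,d^{\beta p})$ and $\int_\Omega u\,d^{\beta p}=0$, one may take $c_0=0$.
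\end{lemma}

\begin{proof}
Finitely many cubes $Q_j$ meet $U_0$. Since they cover this connected set, any two are joined by a chain of overlapping cubes from the same family. For two overlapping cubes,
\[
|c_i-c_j|\,|Q_i\cap Q_j|^{1/p}\le\|u-c_i\|_{L^p(Q_i)}+\|u-c_j\|_{L^p(Q_j)} .
\]
Taking as $c_0$ the average over one cube of the family, we get $\|u-c_0\|_{L^p(U_0)}\le CS$.

Let $g$ be bounded, with compact support in $\Omega$. Its decomposition is finite, and $\int g_t=0$ for $t\ne0$. By H\"older's inequality, (W1) and \eqref{main},
\[
\int_\Omega(u-c_0)\,g=\sum_{t\in\Gamma}\int_{U_t}(u-c_t)\,g_t\le CS\,\|g\|_{L^q(\Omega,d^{-\beta q})} .
\]
The supremum over such $g$ of norm one gives the first claim. For the second, $c_0\int d^{\beta p}=\int(c_0-u)d^{\beta p}$, so H\"older's inequality gives $\|c_0\|_{L^p(\Omega,d^{\beta p})}\le\|u-c_0\|_{L^p(\Omega,d^{\beta p})}$.
\end{proof}

\subsection{The divergence equation}
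Before \cite{LO}, the next result was known for $\beta\ge0$ \cite{L}. The space $W_0^{1,q}(\Omega,w)$ is the closure of $C_c^\infty(\Omega)$ in the norm $\|u\|_{L^q(\Omega,w)}+\|Du\|_{L^q(\Omega,w)}$.

\begin{theorem}
Let $w=d^{(1-\alpha-\beta)q}$. For each $f\in L^q(\Omega,d^{-\beta q})$ with $\int_\Omega f=0$ there is $\bu\in W_0^{1,q}(\Omega,w)^n$ such that $\dv\bu=f$ and
\[
\|D\bu\|_{L^q(\Omega,w)}\le C\|f\|_{L^q(\Omega,d^{-\beta q})} .
\]
\end{theorem}

\begin{proof}
Decompose $f=\sum f_t$ by Theorem \ref{thm}. On a bounded Lipschitz domain $U$, every function in $L^q(U)$ with zero mean is the divergence of a field in $W_0^{1,q}(U)^n$ whose norm it controls \cite{Bog,ADM}. We thus obtain $\bu_t\in W^{1,q}_0(U_t)^n$ with
\[
\dv\bu_t=f_t,\qquad \|\bu_t\|_{L^q(U_t)}+\|D\bu_t\|_{L^q(U_t)}\le C\|f_t\|_{L^q(U_t)} .
\]
By scaling, and because the $\ell_j$ are bounded, one constant serves for all $t$. The weight $w$ is comparable to a constant on each $U_t$, uniformly in $t$. So the same estimate holds with this weight, and $\bu_t$, extended by zero, lies in $W_0^{1,q}(\Omega,w)^n$. By bounded overlap and \eqref{main}, the series $\bu=\sum\bu_t$ converges in this space and satisfies the estimate. It is locally finite, so $\dv\bu=f$.
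\end{proof}

\subsection{Improved Poincar\'e inequality}
The case $\beta=0$ is in \cite{BS}, and the range $0\le\beta\le1-\alpha$ is in \cite{ADL}.

\begin{theorem}
If $f\in W^{1,p}_{\rm loc}(\Omega)\cap L^p(\Omega,d^{\beta p})$ and $\int_\Omega f\,d^{\beta p}=0$, then
\[
\|f\|_{L^p(\Omega,d^{\beta p})}\le C\|\nabla f\|_{L^p(\Omega,d^{(\beta+\alpha)p})} .
\]
\end{theorem}

\begin{proof}
Insert Poincar\'e's inequality $\|f-f_{Q_j}\|_{L^p(Q_j)}\le C\ell_j\|\nabla f\|_{L^p(Q_j)}$ in Lemma \ref{dual}, and sum using (W1) and (W2).
\end{proof}

\subsection{Fractional Poincar\'e inequality}
For $\beta=0$ see \cite{DD}. The proof in \cite{LO} gives the factor $\tau^{s-n}$ below. A standard subdivision of segments gives $\tau^{s-1}$.

\begin{theorem}\label{frac}
Let $s,\tau\in(0,1)$, $u\in L^p_{\rm loc}(\Omega)$ and $\delta(x,y)=\min\{d(x),d(y)\}$. Then
\begin{multline*}
\inf_{c\in\R}\|u-c\|_{L^p(\Omega,d^{\beta p})}\\
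\le C\tau^{s-1}\Big(\int_\Omega\int_{B(x,\tau d(x))}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,\delta(x,y)^{(s+\beta+\alpha-1)p}\dd y\dd x\Big)^{1/p}.
\end{multline*}
\end{theorem}

\begin{proof}
By (W1) there is a positive integer $k\le C/\tau$ such that $\diam(Q_j)/k\le\tau d(x)$ for all $j$ and all $x\in Q_j$. Let
\[
\Delta_j=\{(x,y)\in Q_j\times Q_j:|x-y|<\diam(Q_j)/k\}.
\]
For $x,y\in Q_j$ put $z_i=x+\frac ik(y-x)$. Then
\[
|u(x)-u(y)|^p\le k^{p-1}\sum_{i=1}^k|u(z_{i-1})-u(z_i)|^p .
\]
Each linear map $(x,y)\mapsto(z_{i-1},z_i)$ has determinant $k^{-n}$ and sends $Q_j\times Q_j$ into $\Delta_j$. Starting from Jensen's inequality, we obtain
\begin{align*}
\|u-u_{Q_j}\|_{L^p(Q_j)}^p&\le\ell_j^{-n}\iint_{Q_j\times Q_j}|u(x)-u(y)|^p
\le\ell_j^{-n}k^{p+n}\iint_{\Delta_j}|u(x)-u(y)|^p\\
&\le Ck^{(1-s)p}\ell_j^{sp}\iint_{\Delta_j}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}} .
\end{align*}
On $\Delta_j$ we have $y\in B(x,\tau d(x))$, and $\delta(x,y)$ is comparable to $\ell_j$. Lemma \ref{dual} and (W2) finish the proof.
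\end{proof}

\begin{remark}
The exponent $(s+\beta+\alpha-1)p$ is the one reached in the proof of \cite[Theorem 5.4]{LO}. The statement there reads $(s+\beta-\alpha+1)p$, which must be a misprint when $\alpha<1$. Indeed, fix $\tau$ and let $u$ be a fixed smooth bump function rescaled to $Q_j$. The $p$-th power of the left side is at least a constant times $\ell_j^{n+\beta p}$. With the printed exponent, that of the right side is $O(\ell_j^{n+\beta p+(1-\alpha)p})$, and $\ell_j\to0$.
\end{remark}

\subsection{Korn's inequality}
Let $\varepsilon(\bu)$ and $\eta(\bu)$ be the symmetric and skew-symmetric parts of $D\bu$. The range $0\le\beta\le1-\alpha$ was treated in \cite{ADL}.

\begin{theorem}
If $\bu\in W^{1,p}(\Omega,d^{\beta p})^n$ and $\int_\Omega\eta(\bu)\,d^{\beta p}=0$, then
\[
\|D\bu\|_{L^p(\Omega,d^{\beta p})}\le C\|\varepsilon(\bu)\|_{L^p(\Omega,d^{(\beta+\alpha-1)p})} .
\]
\end{theorem}

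\begin{proof}
The classical Korn inequality on a cube $Q$ (see \cite{ADM}) states that
\[
\|\eta(\bu)-\eta(\bu)_Q\|_{L^p(Q)}\le C\|\varepsilon(\bu)\|_{L^p(Q)},
\]
and by scaling $C$ does not depend on $Q$. Apply Lemma \ref{dual} to each entry of $\eta(\bu)$ and use (W1) and (W2). This gives the required bound for $\eta(\bu)$. The bound for $\varepsilon(\bu)$ holds because $d^\beta\le Cd^{\beta+\alpha-1}$.
\end{proof}

\end{document}
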